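# Large-Volume String Compactifications and the Vacuum Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caceres, Kaplunovsky and Mandelberg showed that special heterotic compactifications evade the generic limit $M_{\rm KK}\gtrsim\alpha_{\rm GUT}M_{\rm Planck}$, and they put the ultimate limit at $4\cdot10^7$ GeV. The much stronger limit from proton decay can be evaded by a symmetry. We derive limits that depend neither on the symmetries of the model nor on how its moduli are stabilized. They follow from the smallness of the vacuum energy and the collider bound on the supersymmetry-breaking scale $\sqrt F$.

The old limit was set by the unwarped $E_8\times E_8'$ compactifications. For these we show, in the five-dimensional effective theory, that the radius $\rho$ of the eleventh dimension obeys $F^2\le 93\zeta(5)(h_{11}+h_{21}+2)/512\pi^6\rho^4$. For $h_{11}+h_{21}\le502$ this gives $M_{\rm KK}>8\cdot10^{12}$ GeV and excludes a micron-sized interval. For the $SO(32)$ string with condensates below the type I scale we find $M_{\rm KK}>10^{11}$ GeV. Warped intervals obey the generic limit up to a logarithm, for either sign of the warping.

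## 1. Introduction

The size of the internal sixfold is among the most basic parameters of a string vacuum, and we still cannot compute it. One may instead ask *how low the compactification scale can be in any vacuum that resembles our world*. For the weakly coupled heterotic string the answer is close to the Planck scale [1]. String duality [2,3] reopened the question.

Caceres, Kaplunovsky and Mandelberg [4] answered it as follows. Write the internal volume as $(2\pi/M_{\rm KK})^6$. Threshold corrections to the gauge couplings generically require $M_{\rm KK}\gtrsim\alpha_{\rm GUT}M_{\rm Planck}$, but in special models the dangerous corrections vanish. Such models have a new threshold below $M_{\rm KK}$. It is the type I string scale $M_I$ for $SO(32)$, and the inverse radius of the eleventh dimension for $E_8\times E_8'$:

$$
M_I^2=\frac{\sqrt2\,M_{\rm KK}^3}{\alpha_{\rm GUT}M_{\rm Planck}},\qquad
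\frac1\rho=\Big(\frac2{\alpha_{\rm GUT}}\Big)^{3/2}\frac{M_{\rm KK}^3}{M_{\rm Planck}^2}.
\tag{1.1}
$$

Colliders then gave $M_{\rm KK}>7\cdot10^7$ GeV in the first case. Cavendish experiments gave $M_{\rm KK}>4\cdot10^7$ GeV in the second.

These model-independent limits have moved little. The modern bound $\rho<30\ \mu$m [5] gives $1.4\cdot10^8$ GeV. Reig and Ruiz [6] obtain a limit near the unification scale, but they assume unsuppressed dimension-six proton decay. Blumenhagen and Paraskevopoulou [7] argue that abelian bundles can forbid such decays. They keep the unwarped interval as a candidate for a micron-sized "dark dimension" [8], with $M_{\rm KK}\sim10^9$ GeV. Warping seems to allow even lower scales: if the sixfold grows towards the hidden wall, the fundamental scale can apparently be a few TeV [9,10].

In this paper we use two further facts. First, the vacuum energy is tiny:

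$$
U_0=3H^2M_4^2\approx(2\ {\rm meV})^4,\qquad M_4=M_{\rm Planck}/\sqrt{8\pi}.
$$

Second, the goldstino decay constant $F$ is not small. LHC searches give [11]

$$
\sqrt F>850\ {\rm GeV}
\tag{1.2}
$$

for heavy superpartners, and similar limits for superpartners near a TeV. Something must therefore cancel a positive energy density of order ${\rm TeV}^4$. One usually assumes that this can be done by tuning. We show that in a very large compactification no negative term is big enough, however finely one tunes.

The closest earlier work is by Luty and Okada [12], who balanced a brane $F$-term against the Casimir energy in a five-dimensional model. The same balance appears in the models of ref. [13]. Bagger and Belyaev [14] coupled brane goldstinos to a supergravity bulk. We also use the Ward identity of broken supergravity [15], a brane-world sum rule [16], and the passivity bound on Casimir forces [17]. What is new is that the balance is shown to be a necessary inequality for arbitrary wall dynamics, with an explicit coefficient, and that it limits the size of heterotic compactifications.

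Section 2 derives an inequality of four-dimensional supergravity and applies it to the $SO(32)$ string, with the result

$$
M_{\rm KK}>10^{11}\ {\rm GeV}.
\tag{1.3}
$$

Section 3 applies the same inequality to warped $E_8\times E_8'$ compactifications. It shows that they cannot fall far below $\alpha_{\rm GUT}M_{\rm Planck}$.

Section 4 treats the unwarped compactifications, which need a five-dimensional argument. The wall tensions are non-negative (4.1), the classical bulk cannot cancel them (4.2), and the Casimir energy is bounded below (4.3). This gives our main result (4.4),

$$
M_{\rm KK}>8\cdot10^{12}\ {\rm GeV},
\tag{1.4}
$$

which exceeds the limit of ref. [4] for the same models by a factor $2\cdot10^5$. Each section states its assumptions, and section 4.5 lists what is not covered. All numbers use $\alpha_{\rm GUT}=1/25$.

## 2. The $SO(32)$ Theory at Large Volume

In this section and the next we consider vacua described by four-dimensional $N=1$ supergravity. For the moment set $M_4=1$.

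Let $\Phi^a=(S,T^i)$ be the dilaton and Kähler moduli, and let $s^a={\rm Im}\,\Phi^a$. By the Peccei–Quinn symmetries, the perturbative Kähler potential $K$ does not depend on ${\rm Re}\,\Phi^a$, and

$$
W=W_0+\sum_kW_k,\qquad W_k\propto e^{2\pi i\,q_k\cdot\Phi}.
\tag{2.1}
$$

Here $W_0$ is independent of $\Phi^a$ but otherwise arbitrary. It may contain fluxes, Chern–Simons invariants and matter couplings of any size. The $W_k$ are non-perturbative, with actions $A_k=2\pi q_k\cdot s$.

The vacuum energy is $U_0=F^2-3m_{3/2}^2$, where

$$
F^2=e^KK^{I\bar J}D_IW\,\overline{D_JW}+U_D,\qquad m_{3/2}=e^{K/2}|W|,\qquad U_D\ge0 .
\tag{2.2}
$$

Choose a real vector $v^a$, and denote derivatives along $v^a\partial/\partial s^a$ by a subscript $v$. Then

$$
v^av^bK_{a\bar b}=\tfrac14K_{vv},\qquad 2i\,v^aD_aW=K_vW-2\sum_kA_{k,v}W_k .
$$

The Cauchy–Schwarz inequality, applied to (2.2), gives

$$
F\ge\sqrt\nu\,m_{3/2}-\mu,\qquad
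\nu=\frac{K_v^2}{K_{vv}},\qquad
\mu=\frac{2e^{K/2}}{\sqrt{K_{vv}}}\Big|\sum_kA_{k,v}W_k\Big| .
\tag{2.3}
$$

On the other hand, $U_0=3H^2$ implies $F\le\sqrt3\,(m_{3/2}+H)$. Therefore, *for any direction with $\nu>3$,*

$$
m_{3/2}\le\frac{\mu+\sqrt3H}{\sqrt\nu-\sqrt3}.
\tag{2.4}
$$

The borderline $\nu=3$ is no-scale supergravity [18]. We have not used any scalar field equation, so (2.4) holds however the moduli are fixed. By (1.2), $m_{3/2}>1.7\cdot10^{-13}$ GeV, and we may drop $H\sim10^{-42}$ GeV.

Now take the $SO(32)$ string at large volume. As in ref. [4], we describe it by the weakly coupled type I string. Its world-sheet theory is strongly coupled, so we need a direction $v$ whose $\nu$ is known exactly in $\alpha'$.

The type I dilaton is such a direction. Rescale $\lambda_I\to\lambda_I/\tau$ while keeping the internal conformal field theory fixed. All the $s^a$ are D-brane actions, so $s^a\to\tau s^a$. At the sphere level, $K$ equals four times the four-dimensional dilaton plus a function of the conformal field theory [19]. Hence

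$$
K(\tau s)=K(s)-4\log\tau .
\tag{2.5}
$$

Equivalently, the classical $K$ obeys (2.5), and its world-sheet corrections do not depend on $\tau$. For $v^a=s^a$ we find

$$
K_v=-4,\qquad K_{vv}=4,\qquad \nu=4,\qquad A_{k,v}=A_k .
$$

Since $\nu$ exceeds 3 by a finite amount, small loop corrections change only the numerical coefficients below.

Restoring units, $\mu=\Lambda^3/M_4^2$ with $\Lambda^3=e^{K/2}|\sum_kA_kW_k|$. For a confining gauge group, $\Lambda^3$ is one quarter of the condensate $|\langle\lambda\lambda\rangle|$ of canonically normalized gauginos. Eq. (2.4) becomes

$$
F\le(3+2\sqrt3)\,\frac{\Lambda^3}{M_4}.
\tag{2.6}
$$

Note that $W_0$ has dropped out, so a large flux superpotential cannot help to cancel $F^2$.

We assume that the condensates lie below the string threshold, $\Lambda\le M_I$. The discussion of supersymmetry breaking in ref. [4] makes the same assumption. Then (2.6) and (1.1) show that *an $SO(32)$ compactification with small vacuum energy must have*

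$$
M_I\ge7.2\cdot10^7\ {\rm GeV}\,\Big(\frac{\sqrt F}{\rm TeV}\Big)^{2/3},\qquad
M_{\rm KK}\ge1.2\cdot10^{11}\ {\rm GeV}\,\Big(\frac{\sqrt F}{\rm TeV}\Big)^{4/9}.
\tag{2.7}
$$

## 3. The $E_8\times E_8'$ Theory at Large Volume

Consider M-theory on an interval times a smooth Calabi–Yau manifold $X$, with no five-branes in the bulk. Let $s_0=1/\alpha_{\rm GUT}$ and $s_1$ be the inverse gauge couplings on the visible and hidden walls, and let $t^i={\rm Im}\,T^i$. Then [3]

$$
s_1=s_0+\beta_it^i,\qquad
\beta_i\propto\int_X\omega_i\wedge\Big(\tfrac12{\rm tr}\,{\bf R}\wedge{\bf R}-{\rm tr}\,{\bf F}_{\rm vis}\wedge{\bf F}_{\rm vis}\Big).
\tag{3.1}
$$

In this section $\beta\ne0$. The generic limit on $M_{\rm KK}$ follows if $s_1$ stays positive and not much larger than $s_0$. The low-scale models [9,10] have $s_1\gg s_0$ instead. We now show that the vacuum energy bounds $s_1$ from above.

We assume that $X$ is characterized by a single radius. Precisely, its Kähler class, normalized to unit volume, stays in a fixed compact subset of the Kähler cone. The constants implied by $\lesssim$ and $O(\cdot)$ depend on this subset and on the topological data.

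The background is the domain wall of ref. [20]. With $0\le z\le z_1$, and up to constant rescalings, it reads

$$
ds_5^2={\cal V}^{1/3}dx^2+{\cal V}^{4/3}dz^2,\qquad
{\cal V}=\big(\tfrac16d_{ijk}f^if^jf^k\big)^2,\qquad
d_{ijk}f^jf^k=P_i(z)=P_i(0)+\beta_iz .
\tag{3.2}
$$

Here $\cal V$ is the volume of $X$, and its Kähler class is ${\cal V}^{1/6}f^i\omega_i$. As a function of $P$, the volume is homogeneous of degree three, with ${\cal V}^i\equiv\partial{\cal V}/\partial P_i=\frac12{\cal V}^{1/2}f^i$. The gauge couplings, the membrane actions and the coefficient $\Omega$ of the four-dimensional Einstein term are

$$
s_0={\cal V}(0),\qquad s_1={\cal V}(z_1),\qquad
t^i=\int_0^{z_1}{\cal V}^i\,dz,\qquad
\Omega=\int_0^{z_1}{\cal V}\,dz .
\tag{3.3}
$$

The Kähler potential is $-3\log\Omega$ provided that (3.2) is written in the Weyl frame where the superpotential is holomorphic. To check this, wrap a five-brane on a three-cycle of $X$. It forms a domain wall across which $W_0$ jumps, so in the correct frame its tension is independent of $s_0$ and $t^i$. The cycle contributes ${\cal V}^{1/2}$ to the tension, the passage to the five-dimensional Einstein frame contributes ${\cal V}^{-1}$, and the warp factor contributes ${\cal V}^{1/2}$. The product is indeed constant. For $h_{11}=1$ one recovers the known result $\Omega\propto|s_1^{4/3}-s_0^{4/3}|$ [21].

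The conversion from (3.2) to the physical units of the visible wall involves only $s_0$. Matching to the unwarped relations therefore gives $(M_{\rm Planck}/M_{\rm KK})^2\propto s_0^{2/3}\Omega$.

Our assumption on the shape makes $|P|$ comparable to ${\cal V}^{1/3}$. Since $P$ is linear in $z$ and $\beta\ne0$, we have $z_1\lesssim\max(s_0,s_1)^{1/3}$ and ${\cal V}\lesssim\max(s_0,s_1)$. Thus

$$
M_{\rm KK}\gtrsim\frac{\alpha_{\rm GUT}M_{\rm Planck}}{\max(1,r)^{2/3}},\qquad r=\frac{s_1}{s_0}.
\tag{3.4}
$$

It remains to bound $r$, for which we need derivatives of $\Omega$. Vary $z_1$ and shift $P_i(z)$ by a constant $\eta_i$. Then

$$
\delta\Omega=t\cdot\eta+s_1\delta z_1,\qquad
\delta s_0={\cal V}^i(0)\eta_i,\qquad
\delta t^i=\int{\cal V}^{ij}\eta_j\,dz+{\cal V}^i(z_1)\,\delta z_1 .
$$

Contract the last equation with $P_i(z_1)=P_i(z)+(z_1-z)\beta_i$. Homogeneity gives $P_i{\cal V}^{ij}=2{\cal V}^j$ and $P_i{\cal V}^i=3{\cal V}$, while $\beta_i{\cal V}^{ij}=d{\cal V}^j/dz$. One integration by parts yields

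$$
3\,d\Omega=P_i(z_1)\,dt^i+z_1\,ds_0 .
\tag{3.5}
$$

Let $v$ be the displacement of the hidden wall, $\delta z_1=1$ and $\eta=0$. It leaves $s_0$ fixed and has $v^i={\cal V}^i(z_1)$. By (3.5), $\Omega_v=s_1$ and $\Omega_{vv}=\frac13\beta_iv^i=\frac13{\cal V}'(z_1)$. Hence

$$
\nu=\frac3{1-x},\qquad x=\frac{\Omega\,\Omega_{vv}}{\Omega_v^2}=\frac{\Omega\,{\cal V}'(z_1)}{3s_1^2}.
\tag{3.6}
$$

*Thus $\nu>3$ whenever the volume is increasing at the hidden wall.*

For $h_{11}=1$ one finds $x=\frac14(1-r^{-4/3})$. In general, write $P(z)=(z/z_1)P(z_1)+(1-z/z_1)P(0)$. The function ${\cal V}^{1/3}$ is homogeneous of degree one and has bounded gradient. For large $r$ this gives

$$
{\cal V}^{1/3}(z)=s_1^{1/3}\big(z/z_1+O(r^{-1/3})\big),\qquad
z_1{\cal V}'(z_1)=3s_1\big(1+O(r^{-1/3})\big).
$$

It follows that $\nu\to4$ and $z_1\sqrt{K_{vv}}\to6$ as $r\to\infty$. In this limit $\Omega$ is dominated by the region where $X$ is large, so corrections from the walls and from higher derivatives are relatively small.

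Terms in $W$ generated on the visible wall do not vary along $v$ and do not contribute to $\mu$. Two kinds of terms do contribute:

- Hidden condensates have $A_k\ge2\pi s_1/30$, where 30 is the dual Coxeter number of $E_8$.
- Membrane instantons have $A_k=2\pi q_k\cdot t\gtrsim s_1$, by (3.3).

For both kinds, $z_1A_{k,v}\lesssim A_k$. Let $A$ be the smallest of these actions. Then $A\ge2\pi s_1/N$, with a constant $N$ fixed by the topology and the shape. Even with Planck-sized prefactors, $\mu\lesssim M_4Ae^{-A}$. Eq. (2.4) then requires $A\lesssim\log(M_4/m_{3/2})$, which bounds $r$.

Substituting into (3.4), we conclude that *for $\beta\ne0$ and either sign of the warping,*

$$
M_{\rm KK}\gtrsim\alpha_{\rm GUT}M_{\rm Planck}
\Big[1+\frac{N\alpha_{\rm GUT}}{2\pi}\log\frac{M_4}{m_{3/2}}\Big]^{-2/3}.
\tag{3.7}
$$

For $N=30$ and the lightest allowed gravitino, the last factor is about $1/6$. The strongly warped TeV-scale backgrounds cannot combine a small vacuum energy with realistic supersymmetry breaking.

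For $\beta=0$, eq. (3.6) gives exactly $\nu=3$, and (2.4) says nothing. These are the special models of ref. [4].

## 4. Very Long Unwarped Intervals

For $\beta=0$, the theory below $M_{\rm KK}$ is five-dimensional supergravity on an interval of length $L=\pi\rho$, with $M_4^2=M_5^3L$. No flux threads $X$, so this supergravity is ungauged and has no bulk potential [20]. The gravitino mass may be comparable to $1/\rho$, and we therefore work in five dimensions.

We make three assumptions.

**(a)** The light bulk fields are the gravity multiplet, $h_{11}-1$ vector multiplets and $h_{21}+1$ hypermultiplets. They are weakly coupled at the scale $1/\rho$.

**(b)** Each wall contributes a boundary action, and the boundary conditions follow by variation. The total action is invariant under local supersymmetries whose parameter at each wall lies in a subspace of half the dimension. The bulk fields are smooth up to the walls and keep their bulk transformation laws. The subspaces at the two walls need not agree.

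**(c)** Neither wall carries a ghost or a tachyon. Metastable vacua are allowed.

The dynamics on the walls is otherwise arbitrary and may be strongly coupled.

### 4.1 Tensions of the Walls

Consider one wall and integrate out its massive and confined fields. Set the wall scalars to their vacuum values, and the bulk scalars to any constants allowed by the boundary conditions.

Let $\epsilon$ be the Majorana parameter of the supersymmetry admitted by this wall, and $\psi_\mu$ the corresponding gravitino. Let $\lambda$ denote the bulk spin-½ fields and $\chi_j$ the wall fermions. By (c), the $\chi_j$ can be canonically normalized. Around a flat metric,

$$
\delta e^a_\mu=\tfrac12\bar\epsilon\gamma^a\psi_\mu,\qquad
\delta\psi_\mu=\partial_\mu\epsilon,\qquad
\delta\lambda=0,\qquad
\delta\chi_j=\tfrac1{\sqrt2}F_j\,\epsilon ,
\tag{4.1}
$$

where chiral rotations have made the $F_j$ real. There is no term proportional to $\gamma_\mu\epsilon$ in $\delta\psi_\mu$, because flat space with constant scalars is a supersymmetric vacuum of the ungauged bulk theory.

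The wall Lagrangian has the form

$$
e^{-1}{\cal L}=-\sigma-\tfrac12\bar\chi_j\gamma^\mu\partial_\mu\chi_j+\bar\chi_jc_j\gamma^\mu\psi_\mu+\cdots .
\tag{4.2}
$$

The tension $\sigma$ includes all quantum effects that do not depend on $L$. The dots stand for fermion masses, a gravitino mass, mixings with $\lambda$, and terms with more derivatives. We test the invariance of the action on two configurations.

First, switch on only the $\chi_j$, and take $\epsilon(x)$ independent of the fifth coordinate $y$ near the wall. The terms in the variation that are linear in $\chi_j$ and have exactly one derivative are

$$
\bar\chi_j\big(c_j-F_j/\sqrt2\big)\gamma^\mu\partial_\mu\epsilon .
$$

Hence $c_j=F_j/\sqrt2$.

Second, switch on only a compactly supported $\psi_\mu$ that is independent of $y$ near the wall, and take $\epsilon$ constant on its support. Most terms do not contribute:

- The bosonic bulk action, with its Gibbons–Hawking term, is stationary on flat space with a flat boundary.
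- The bulk fermions do not shift. So no term built from them alone contributes, and this includes the gravitino mass on the wall.
- Derivative mixings of $\chi_j$ with $\psi_\mu$ integrate to zero.

What remains is $\frac12\big(\sum_jF_j^2-\sigma\big)\,\bar\epsilon\gamma^\mu\psi_\mu$. Therefore *the tension of a wall equals the square of its goldstino decay constant:*

$$
\sigma=\sum_jF_j^2\equiv F_{\rm wall}^2\ \ge0 .
\tag{4.3}
$$

This is the identity of ref. [15] without its negative term. A constant superpotential or a gaugino condensate cannot lower the tension. Instead it rotates the subspace in which $\epsilon$ lies, and a relative rotation of the two walls is a Scherk–Schwarz twist [22].

For small supersymmetry breaking there is an independent check in four dimensions. Insert a slab of bulk vacuum between the walls. This changes $\Omega$ and $t^i$ in proportion to the thickness of the slab and leaves all other chiral fields fixed. So $\Omega$ is linear along $v$, and $\nu=3$ whatever the walls contain, up to quantum effects that span the interval. The component of $DW$ along $v$ then cancels $-3m_{3/2}^2$, and the rest of the potential is a sum of squares, in agreement with (4.3).

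### 4.2 A Sum Rule in Five Dimensions

A positive tension might conceivably be absorbed by curving the fifth dimension. To examine this, take the general metric with de Sitter slices of Hubble rate $H$,

$$
ds^2=u(y)\,ds_4^2+dy^2,\qquad 0\le y\le L,\qquad u(0)=1 .
$$

The visible wall is at $y=0$. The symmetry forbids vector field strengths. The classical bulk energy density is therefore

$$
{\cal E}=\tfrac12M_5^3\,G_{IJ}\,\phi^{I\prime}\phi^{J\prime}\ge0 ,
$$

where $G_{IJ}$ is the metric for the bulk scalars. Four-form flux with a leg along the interval is a gradient of hypermultiplet scalars and is included in $\cal E$.

The tangential Einstein equation and the junction conditions are

$$
\tfrac32M_5^3u''=3M_5^3H^2-u\,{\cal E},\qquad
\tfrac32M_5^3u'(0)=-\sigma_0,\qquad
\tfrac32M_5^3u'(L)=u(L)\,\sigma_1 .
\tag{4.4}
$$

Integrating the first equation gives a sum rule of the type found in ref. [16]:

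$$
\sigma_0+u(L)\,\sigma_1+\int_0^Lu\,{\cal E}\,dy=3H^2M_5^3L .
\tag{4.5}
$$

Eqs. (4.3) and (4.4) also give $u''\le2H^2$ and $u'(0)\le0\le u'(L)$. It follows that $-2H^2(L-y)\le u'(y)\le2H^2y$, and so

$$
|u-1|\le H^2L^2\ll1 .
\tag{4.6}
$$

*There is no strongly warped branch of solutions.*

Bulk loops cannot create such a branch. For $u$ to vary appreciably over a distance $d$, eq. (4.4) needs a negative energy density of order $M_5^3/d^2$. Loops supply only $O(1/d^5)$, which is much smaller wherever the effective theory applies.

We may thus evaluate the corrections to (4.5) on a flat slab. Wall operators with one normal derivative serve to fix the boundary conditions. Operators with more derivatives are smaller than the terms already kept, by powers of $1/M_5L$. The bulk loop expansion parameter is $(M_5L)^{-3}$, which is below $10^{-24}$ for $M_{\rm KK}<10^{14}$ GeV, so one loop suffices.

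The one-loop energy has three parts. The part proportional to $L$ vanishes by bulk supersymmetry. The part independent of $L$ is already contained in the tensions. The remainder is the Casimir energy $E_C$. Writing $F_0$ and $F_1$ for the decay constants of the two walls, we obtain

$$
F_0^2+F_1^2+\int_0^L{\cal E}\,dy+E_C=U_0 .
\tag{4.7}
$$

*Only the Casimir term can be negative.* We have not used the radion equation, so this holds however $L$ is fixed.

### 4.3 The Casimir Energy

The value of $E_C$ depends on the boundary conditions, which we do not know. We can nevertheless bound it.

The gravity multiplet has eight bosonic polarizations, and every other multiplet has four. So the bulk has

$$
n=4(h+2),\qquad h\equiv h_{11}+h_{21},
$$

bosonic polarizations, and as many fermionic ones.

A mode of four-dimensional mass $m$ is a superposition of waves $e^{\pm imy}$. Each wall reflects these waves with an $n\times n$ matrix $R(m)$, one for bosons and one for fermions. The matrix includes twists, boundary masses, boundary kinetic terms and mixing with wall fields. The spectrum is given by $\det(1-R_0R_1e^{2imL})=0$. Rotating the mode sum to $m=ip$ gives the standard formula [17,23]

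$$
E_C=\frac1{16\pi^2}\int_0^\infty\! dp\,p^3
\Big[\log\big|\det\big(1-R^B_0R^B_1e^{-2pL}\big)\big|
-\log\big|\det\big(1-R^F_0R^F_1e^{-2pL}\big)\big|\Big].
\tag{4.8}
$$

Unitarity requires $\|R(m)\|\le1$ for real $m$. Causality makes $R$ analytic and polynomially bounded in the upper half plane, except for poles due to unstable modes. These are absent by (c). The Phragmén–Lindelöf principle then gives $\|R(ip)\|\le1$, as for any passive mirror [17]. A finite wall thickness only shifts $L$ by a microscopic amount.

Every eigenvalue of $R_0R_1$ thus has modulus at most one. The modulus of each determinant in (4.8) lies between $(1-e^{-2pL})^n$ and $(1+e^{-2pL})^n$. Therefore, *for any pair of stable walls,*

$$
E_C\ge\frac n{16\pi^2}\int_0^\infty\! dp\,p^3\log\frac{1-e^{-2pL}}{1+e^{-2pL}}
=-\frac{3n}{64\pi^2L^4}\sum_{k\ {\rm odd}}\frac1{k^5}
=-\frac{93\,\zeta(5)\,n}{2048\,\pi^2L^4}.
\tag{4.9}
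$$

The coefficient is optimal. Equality holds for $R_0^BR_1^B=1$ and $R_0^FR_1^F=-1$, which describes two walls that preserve opposite supersymmetries [24].

As a check of the normalization, twist only the gravitino, by a small phase $\theta$. Then (4.8) gives $E_C=-3\zeta(3)\theta^2/32\pi^2L^4$, in agreement with eq. (9) of ref. [12].

### 4.4 Phenomenological Limits

Combining (4.7) with (4.9), we conclude that *every unwarped compactification obeying (a)–(c) satisfies*

$$
\boxed{\;F_0^2+F_1^2\ \le\ \frac{93\,\zeta(5)}{512\,\pi^6}\,\frac{h_{11}+h_{21}+2}{\rho^4}+U_0\;}
\tag{4.10}
$$

The numerical coefficient is $1.96\cdot10^{-4}$, and $U_0$ is negligible. With $F^2=F_0^2+F_1^2$ and eq. (1.1),

$$
\frac1\rho\ge1.78\,\sqrt F\,\Big(\frac{504}{h+2}\Big)^{1/4},\qquad
M_{\rm KK}\ge9\cdot10^{12}\ {\rm GeV}\,\Big(\frac{\sqrt F}{\rm TeV}\Big)^{1/3}\Big(\frac{504}{h+2}\Big)^{1/12}.
\tag{4.11}
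$$

We have normalized to $h=502$, the largest value in the Kreuzer–Skarke list [25]. Smaller Hodge numbers strengthen the limit. A manifold with a thousand times larger $h$ would weaken the limit on $M_{\rm KK}$ by less than a factor of two.

We must still check that the collider limit (1.2) applies to $F_0$, since supersymmetry might be broken only by the twist or on the hidden wall. Suppose that $1/\rho$ is below 2 TeV; otherwise the limit (4.12) below already holds. The Standard Model feels the rest of the interval only through bulk fields. Their gradients are at most of order $1/M_4\rho^2$, by (4.7) and (4.9). Their loops give squared mass splittings smaller than $1/\rho^2$ by at least a factor $1/M_5L$. Both effects are far too small to hide the superpartners.

Supersymmetry must therefore be broken on the visible wall itself, and $F_0$ is the decay constant that colliders constrain. For $h\le502$ we obtain

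$$
\rho<1.3\cdot10^{-19}\ {\rm m},\qquad M_{\rm KK}>8\cdot10^{12}\ {\rm GeV}.
\tag{4.12}
$$

The limits rise further once a mediation mechanism is chosen. The table gives the lower limits on $M_{\rm KK}$ in GeV.

| Input | $SO(32)$ | Unwarped $E_8\times E_8'$ |
|---|---|---|
| Ref. [4] | $7\cdot10^7$ | $4\cdot10^7$ |
| $\sqrt F=850$ GeV (direct searches) | $1\cdot10^{11}$ | $8\cdot10^{12}$ |
| $\sqrt F=100$ TeV (gauge mediation) | $9\cdot10^{11}$ | $4\cdot10^{13}$ |
| $\sqrt F=5\cdot10^{10}$ GeV (gravity mediation) | $3\cdot10^{14}$ | $3\cdot10^{15}$ |

Where dimension-six proton decay is unsuppressed, it gives a stronger limit [4,6]. Ours also holds when the proton is exactly stable.

In particular, (4.10) applies to the dark-dimension proposal of ref. [7]. For $\rho=1\ \mu$m it allows only $\sqrt F\lesssim0.1$ eV, about thirteen orders of magnitude too little. One might expect $F\sim m_{3/2}M_4$, which for $m_{3/2}\sim1/\rho$ would put $\sqrt F$ above a TeV [26]. On an unwarped interval, however, this large $F$-term belongs to the radion. It is the twist, which no local measurement on our wall can detect.

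Eq. (4.10) also answers the first of the closing questions of ref. [4], which concerns supersymmetry breaking on a wall at a scale far above $1/\rho$. *The bulk cannot absorb the resulting energy, and no nearly flat vacuum exists.*

### 4.5 Caveats and Open Questions

Our results are statements of effective field theory, and we take the observed vacuum energy at face value. An unknown mechanism that removed it outside the effective theory would evade them. Likewise, ref. [27] considers wall potentials with a negative term, in an extension of the bulk theory by new auxiliary fields. By (4.3), no such term is available under assumption (b).

Sections 2 and 3 assume that the vacuum has a four-dimensional supergravity description, while section 4 does not. The second relation in (1.1) has corrections of order one, because $X$ is not much larger than the eleven-dimensional Planck length. They affect our limit on $M_{\rm KK}$ and that of ref. [4] by the same factor. They do not affect the limit on $\rho$.

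Several classes of vacua remain to be examined.

- If $X$ is singular, extra weakly coupled multiplets merely increase $n$. If the bulk contains an interacting conformal sector, we expect (4.10) to hold with a different coefficient, but we have not derived it.
- Five-branes at a microscopic distance from a wall count as part of that wall. Five-branes in the middle of a long interval are not covered.
- Strongly anisotropic sixfolds [28] and non-supersymmetric bulks lie outside both ref. [4] and this paper. We make no claim about a dark dimension in those settings.

Finally, the power of $\rho$ in (4.10) cannot be improved within five-dimensional supergravity, since the models of refs. [12,13] have $F\propto1/\rho^2$. We do not know whether an actual Calabi–Yau compactification comes close to (4.12).
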